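\documentclass[12pt]{amsart}
\usepackage[textwidth=16cm, textheight=22cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[The failure of dichotomy for semilinear constraints]{The level set method and the failure of dichotomy for semilinear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider constraint satisfaction problems over the rationals, with constraints drawn from a fixed finite set of semilinear relations. Bodirsky and Mamino left open whether these problems obey a dichotomy between P and NP-complete. We show that they do not, unless $\PP=\NP$: every language in NP is polynomial-time Turing equivalent to such a problem. The relations can be chosen closed and stable under componentwise maximum. The proof uses the level set method of Gaubert and Sergeev. Witnesses become the zeros of the spectral function of a one-parameter min-max function, and the relations are designed so that an instance can ask nothing harder than whether such zeros exist.
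\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and background}

A relation $R\subseteq\Q^k$ is \emph{semilinear} if it is defined by a Boolean combination of linear inequalities with rational coefficients. A finite set $\Gamma$ of such relations is a \emph{semilinear language}. The constraint satisfaction problem $\CSP(\Gamma)$ asks whether a given conjunction
\begin{equation}\label{e:csp}
R_1(y^1)\ \&\ \cdots\ \&\ R_s(y^s),\qquad R_i\in\Gamma,
\end{equation}
has a rational solution, where each $y^i$ is a tuple of variables. This problem is always in NP, and its answer does not change if real solutions are allowed~\cite{BM-trop}.

We investigate which complexities can occur. Over a finite domain every constraint satisfaction problem is in P or NP-complete, as conjectured by Feder and Vardi~\cite{FV} and proved by Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. All these problems can be put in the form~\eqref{e:csp}, and so can linear programming. Bodirsky and Mamino proposed to classify all semilinear languages~\cite[Section~1]{BM-trop}, and they list a dichotomy for them among the open problems of~\cite[Section~7]{BM-med}. Several partial results point in that direction. Bodirsky, Jonsson and von Oertzen~\cite{BJO} proved the dichotomy for languages containing addition, the order and the constant $1$. Jonsson and Thapper~\cite{JT} extended it to all languages containing addition. Languages preserved by the median are in P~\cite{BM-med}.

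Max-plus algebra provides another family of examples. The solution set of a two-sided system $A\otimes x\leq B\otimes x$ is \emph{max-closed}, that is, stable under componentwise maximum. Over a finite ordered domain, max-closed constraints can be solved in polynomial time~\cite{JC}. Over $\Q$ they express mean payoff games~\cite{MSS,AGG}, and their complexity was left open in~\cite{BM-trop}. These games were long a recognized obstacle to a classification. The obstacle has now been removed by the polynomial algorithm of OpenAI~\cite{OAI}, see Fearnley's exposition~\cite{Fea}. We will not use that algorithm.

Dichotomy is known to fail for some other classes of infinite structures, see Bodirsky and Grohe~\cite{BG} and the recent work of Bodirsky, Bradley-Williams, Hrushovski and Spiess~\cite{BBHS}. Those constructions do not yield semilinear languages. To our knowledge, no such result was known for semilinear, or even semialgebraic, relations.

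Our starting point is the treatment of the eigenproblem $A\otimes x=\lambda\otimes B\otimes x$ by Gaubert and Sergeev~\cite{GS}. They attach to it a parametric min-max function $h_\lambda$ and study its eigenvalue $s(\lambda)$. Up to sign, this \emph{spectral function} is a Chebyshev distance to solvability, and the admissible values of $\lambda$ form its zero level set. Sergeev~\cite{Ser} showed that any finite union of intervals arises in this way. Min-max functions of small size can also have exponentially many affine pieces along one parameter~\cite{BNR,LS}. Fearnley, Ibsen-Jensen and Savani~\cite{FIS} used a similar phenomenon to enumerate truth assignments in one-clock timed games.

\subsection{Contents of the paper}

We prove that for every language $L\in\NP$ there is a semilinear language $\Gamma$ such that $L$ and $\CSP(\Gamma)$ are polynomial-time Turing equivalent (Theorem~\ref{t:main}). The relations of $\Gamma$ are closed and max-closed. Consequently, if $\PP\neq\NP$, then some semilinear problems are neither in P nor NP-complete, and it is undecidable whether a given semilinear language is tractable.

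Max-closed constraints cannot force a choice between incomparable tuples, since the maximum of two solutions is a solution. The level set method gets around this by placing all candidate witnesses on one line. In Section~\ref{s:level} we construct a spectral function whose zeros are the witnesses, and we turn its parameter into an unknown. This gives, for each word $x$, a cyclic system of monotone inequalities $\Sigma_x$ which is solvable exactly when $x\in L$.

The main difficulty is the reduction in the other direction. An instance may connect the relations of $\Gamma$ in any way, and this freedom must not make the problem harder than $L$. In Section~\ref{s:lang} we store the name of each unknown of $\Sigma_x$ in the nearest integer to a variable, and its value in the remainder. An inequality of $\Sigma_x$ takes effect only if the instance contains a computation certifying it. A last device makes incomplete copies of $\Sigma_x$ harmless.

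Two of the ingredients are classical. Turing machines are simulated by affine maps as in Moore~\cite{Moo}. The idea of keeping constraints inactive until the input has been checked goes back to the non-dichotomy results of Feder and Vardi~\cite{FV} for fragments of SNP.

\subsection{Notation}

All arithmetic operations have their usual meaning. We construct \emph{min-closed} relations, and pass to max-closed ones at the end by changing all signs. Words are written over the alphabet $\{-1,1\}$. For a language $L$, we denote by $L^{\&}$ the set of finite lists of words all of which belong to $L$. Clearly $L$ and $L^{\&}$ are polynomial-time Turing equivalent. We write $\dist(\lambda,E)$ for the distance from a number $\lambda$ to a finite set $E\subseteq\R$.

\section{Min-max functions and level sets}\label{s:level}

\subsection{Min-closed relations}

We say that a coordinate is a \emph{head} of a relation $R$ if $R$ is stable under decreasing all the other coordinates. The next observation is the easy half of the description of max-closed relations by Horn clauses in~\cite{BM-trop}.

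\begin{lemma}\label{l:head}
If each of several relations has a head, then their intersection is min-closed.
\end{lemma}
\begin{proof}
Let $h$ be a head of $R$ and let $u,v\in R$ with $u_h\leq v_h$. Then $\min(u,v)$ is obtained from $u$ by decreasing coordinates other than $h$, so it lies in $R$. Intersections of min-closed relations are min-closed.
\end{proof}

\subsection{Construction of the spectral function}

By a \emph{formula} $\varphi$ we mean a nonempty list $C_1,\ldots,C_m$ of four-element subsets of $\{1,\ldots,n\}$. A \emph{balancing} of $\varphi$ is a vector $\varepsilon\in\{-1,1\}^n$ such that $\sum_{k\in C_j}\varepsilon_k=0$ for all $j$. The existence of a balancing is NP-complete. Indeed, one-in-three satisfiability without negations is NP-complete~\cite[Problem LO4]{GJ}. It suffices to add the same new element to all its clauses, and to note that the sign of this element can be normalized to $+1$.

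Let $b$ be a positive multiple of $100$, to be chosen in Subsection~\ref{ss:machine}. For $k=1,\ldots,n$ put
\begin{equation}\label{e:theta}
\theta_k=b^{-k}+\sum_{j\colon k\in C_j}b^{-n-j},\qquad \theta'_k=b^{-k},
\qquad\text{and let}\quad \delta=b^{-n-m}.
\end{equation}
In base $b$ these numbers have digits $0$ and $1$, and their digit strings do not depend on $b$. Since each $C_j$ has four elements,
\begin{equation}\label{e:tail}
\sum_{i>k}\theta'_i\leq\sum_{i>k}\theta_i\leq\frac{4b^{-k}}{b-1},\qquad k=0,\ldots,n.
\end{equation}
For $k\geq1$ the right-hand side is less than $\theta'_k\leq\theta_k$. We denote by $E$ the set of all sums $\pm\theta_1\pm\cdots\pm\theta_n$, and by $E'$ the same set for $\theta'$.

Starting from $(p_0,q_0)=(p'_0,q'_0)=(p,q)$, define
\begin{equation}\label{e:fold}
p_k=\max(p_{k-1},q_{k-1})-\theta_k,\qquad q_k=\min(p_{k-1},q_{k-1})+\theta_k,
\end{equation}
and define $p'_k,q'_k$ in the same way with $\theta'_k$. Then
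\[
H(p,q):=\max(p_n,q_n,p'_n,q'_n)
\]
is a min-max function. It is nondecreasing, and $H(p+t,q+t)=H(p,q)+t$.

\begin{definition}[Spectral function]
The \emph{spectral function} of $\varphi$ is the eigenvalue $s(\lambda)$ of the map $h_\lambda(t):=H(t+\lambda,t-\lambda)$. That is, $h_\lambda(t)=t+s(\lambda)$ for all $t$.
\end{definition}

As in~\cite{GS}, this function measures a distance.

\begin{proposition}\label{p:spec}
We have $s(\lambda)=\max(\dist(\lambda,E),\dist(\lambda,E'))$. The zero level set of $s$ consists of the numbers $\sum_k\varepsilon_kb^{-k}$, where $\varepsilon$ is a balancing of $\varphi$.
\end{proposition}
\begin{proof}
If $(p_0,q_0)=(t+\lambda,t-\lambda)$, then \eqref{e:fold} gives
\begin{equation}\label{e:d}
(p_k,q_k)=(t+d_k,t-d_k),\qquad d_0=\lambda,\quad d_k=|d_{k-1}|-\theta_k.
\end{equation}
Let $E_k$ be the set of sums $\sum_{i>k}\pm\theta_i$, so that $E_0=E$ and $E_n=\{0\}$. The set $E_{k-1}$ is the union of $\theta_k+E_k$ and its opposite, and $\theta_k+E_k$ consists of positive numbers by~\eqref{e:tail}. Hence
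\begin{equation}\label{e:dist}
\dist(d_{k-1},E_{k-1})=\dist(|d_{k-1}|,\theta_k+E_k)=\dist(d_k,E_k).
\end{equation}
Thus $\max(p_n,q_n)=t+|d_n|=t+\dist(\lambda,E)$. The same holds for $\theta'$, which proves the formula.

The zeros of $s$ are therefore the points of $E\cap E'$. An equality $\sum_k\varepsilon_k\theta_k=\sum_k\varepsilon'_k\theta'_k$ reads
\[
\sum_{k=1}^n(\varepsilon_k-\varepsilon'_k)b^{-k}+\sum_{j=1}^m\Big(\sum_{k\in C_j}\varepsilon_k\Big)b^{-n-j}=0.
\]
The coefficients are integers of modulus at most $4<b$. So the equality holds if and only if they all vanish, that is, $\varepsilon=\varepsilon'$ is a balancing.
\end{proof}

\begin{example}
Take $b=100$, $n=4$ and the single set $C_1=\{1,2,3,4\}$. Then $\theta_k=10^{-2k}+10^{-10}$ and $s$ has six zeros. One of them is $0.01009899$, given by $\varepsilon=(1,1,-1,-1)$. The unbalanced vector $(1,1,1,1)$ gives $\lambda=0.01010101$, where $s(\lambda)=4\cdot10^{-10}$.
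\end{example}

\subsection{Elimination of the parameter}

We now identify the parameter $\lambda$ with the argument $t$ of $h_\lambda$. Let $\Sigma(\varphi)$ be the following system in the unknowns $p_k,q_k,p'_k,q'_k,t_k$, where $0\leq k\leq n$:
\begin{align}
&p_0\geq 2t_0-\delta, && q_0\geq 0\cdot t_0-\delta,\label{e:g1}\\
&p_k\geq\max(p_{k-1},q_{k-1})-\theta_k, && q_k\geq\min(p_{k-1},q_{k-1})+\theta_k\qquad(k\geq1),\label{e:g2}\\
&t_n\geq\max(p_n,q_n,p'_n,q'_n)+\delta, && t_{k-1}\geq t_k\qquad(k\geq1),\label{e:g3}
\end{align}
together with the primed copies of \eqref{e:g1} and \eqref{e:g2}, in which $t_0$ and $\delta$ are unchanged. The two occurrences of $\delta$ along a cycle cancel. Their purpose will appear in Subsection~\ref{ss:parts}.

\begin{proposition}\label{p:system}
Every solution of $\Sigma(\varphi)$ satisfies $s(t_0)=0$. If $s$ has a zero, then $\Sigma(\varphi)$ has a rational solution with all entries in $[-\frac1{10},\frac1{10}]$.
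\end{proposition}
\begin{proof}
By monotonicity, a solution satisfies
\[
t_0\geq t_n\geq H(2t_0-\delta,-\delta)+\delta=h_{t_0}(t_0)=t_0+s(t_0).
\]
As $s\geq0$, we get $s(t_0)=0$. Conversely, let $s(\lambda)=0$. Put $t_k=\lambda$ for all $k$, and impose equality in \eqref{e:g1}, \eqref{e:g2} and their primed copies. By \eqref{e:d}, $p_k$ and $q_k$ equal $\lambda-\delta\pm d_k$, and $d_k\in E_k$ by~\eqref{e:dist}. The same holds for the primed unknowns. Since $E_n=\{0\}$, the inequalities \eqref{e:g3} hold. By~\eqref{e:tail}, all entries have modulus at most $8/(b-1)+\delta<\frac1{10}$.
\end{proof}

We call the inequalities of $\Sigma(\varphi)$ its \emph{gates}. Each has the form
\[
v_0\geq F(v_1,\ldots,v_r)+c,\qquad 1\leq r\leq4,
\]
with \emph{output} $v_0$, \emph{inputs} $v_1,\ldots,v_r$ and \emph{constant} $c$. We count $t_0$ as the input of all the gates~\eqref{e:g1}. The function $F$ is continuous and nondecreasing, and it maps $(\delta\Z)^r$ into $\delta\Z$. Every unknown is the output of exactly one gate. The gate with output $t_n$ is the \emph{collecting gate}.

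The subscript of an unknown is its \emph{level}, and its letter $p,q,p',q'$ or $t$ is its \emph{lane}. The \emph{base level} of a gate is the least level of its unknowns. The gates fall into ten \emph{types}: four from \eqref{e:g1}, four from \eqref{e:g2} and two from \eqref{e:g3}. The type $\gamma$ determines the function $F=F_\gamma$, the lane of each $v_i$, and the number $e_i\in\{0,1\}$ by which the level of $v_i$ exceeds the base level.

The following is read off from \eqref{e:g1}--\eqref{e:g3}.

\begin{lemma}\label{l:walk}
Draw an arc from each unknown to each input of its gate. The resulting digraph is strongly connected, and every infinite walk in it visits $t_n$.
\end{lemma}

\section{The constraint language and its complexity}\label{s:lang}

\subsection{Descriptions of gates}\label{ss:machine}

Fix $L\in\NP$ and a polynomial-time map $x\mapsto\varphi_x$ such that $x\in L$ if and only if $\varphi_x$ has a balancing. Write $\Sigma_x=\Sigma(\varphi_x)$, and let $\delta_x$ be the corresponding value of $\delta$. By Propositions~\ref{p:spec} and~\ref{p:system}, $\Sigma_x$ is solvable if and only if $x\in L$.

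Let $\mathcal M$ be a nondeterministic one-tape Turing machine with symbols $-w,\ldots,w$, where $0$ is the blank, and states $1,\ldots,Q$, which behaves as follows. It starts in a state $\sigma_0$ on a tape that is blank except for one symbol $1$, immediately to the left of the head. It never scans this cell. It guesses a word $x$, computes $\varphi_x$, and guesses a gate of $\Sigma_x$. If the gate has type $\gamma$, base level $k$ and constant $c=\sum_ic_ib^{-i}$, with the digits $c_i\in\{-1,0,1\}$ given by~\eqref{e:theta}, then $\mathcal M$ halts in a special state $\omega_\gamma$ with tape
\begin{equation}\label{e:desc}
1\;x\;\underbrace{0\cdots0}_{k}\;[\,0\,]\;c_1\,c_2\cdots c_{n+m}.
\end{equation}
The brackets mark the head. We call this configuration the \emph{description} of the gate. The states $\omega_\gamma$ are entered in no other way. We may assume that, given $x$ and a gate, a run leading to its description can be computed in polynomial time.

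The strings~\eqref{e:desc} do not depend on $b$, so neither does $\mathcal M$. We can therefore now fix
\[
b=100\,wQ,\qquad\text{and put}\quad\tau(\sigma)=(2w+1)\sigma\quad\text{for each state }\sigma.
\]
The numbers $\tau(\sigma)+a$ with $|a|\leq w$ are distinct and lie strictly between $0$ and $b-5$.

Consider a reachable configuration with state $\sigma$. Let $a_i$ be the symbol lying $i$ cells to the left of the head, where $i\in\Z$. The \emph{code} of the configuration is
\begin{equation}\label{e:code}
z=\tau(\sigma)+\sum_{i\in\Z}a_ib^i=bN+\tau(\sigma)+a_0+c.
\end{equation}
Here $N=\sum_{i\geq1}a_ib^{i-1}$ is a positive integer, since its leading digit is $1$, and $c=\sum_{i<0}a_ib^i$ satisfies $|c|\leq1/99$. As $b>2w$, the code determines the configuration. A transition that reads $a$ in state $\sigma$, writes $a'$ and enters $\sigma'$ changes the code to
\begin{equation}\label{e:step}
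z'=b^{e}\big(z-\tau(\sigma)-a+a'\big)+\tau(\sigma'),
\end{equation}
where $e=1$ for a move to the right and $e=-1$ for a move to the left.

Let $N_x$ be the integer with digits $1\,x$ in base $b$. The description \eqref{e:desc} has $N=b^kN_x$, and the number $c$ in \eqref{e:code} is the constant of the gate. Number the five lanes by $b-5,\ldots,b-1$. To the unknown $v$ of $\Sigma_x$ with lane $j$ and level $k$ we give the \emph{label}
\begin{equation}\label{e:label}
\ell(v)=b^{k+1}N_x+j.
\end{equation}
Since $b$ does not divide $N_x$, the label determines $x$, $k$ and $j$.

\subsection{Construction of the language}

The relations below have a coordinate $\beta$, meant to hold a number $-bN$. It allows us to read the last integer digit of another coordinate $y$. For an integer $j\geq0$ we use the two tests
\[
T^-_j(y):\quad y+\beta>j-\tfrac12,\qquad\qquad
T^+_j(y):\quad y+\beta\leq j+\tfrac12\ \ \&\ \ \beta\leq-1.
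\]
The language $\Gamma$ consists of the following relations.

\smallskip
1. The \emph{axiom} $A(\beta,\alpha,z)$, which states that $\beta=-b$, $\alpha=b$ and $z=b+\tau(\sigma_0)$.

\smallskip
2. For $d\in\{0,1\}$, the \emph{doubling relation} $D_d(\beta,\alpha,\beta',\alpha')$:
\[
T_0^-(\alpha)\ \Longrightarrow\ T_0^+(\alpha)\ \ \&\ \ \beta'=2\beta-db\ \ \&\ \ \alpha'=2\alpha+db.
\]

3. For each transition $\pi$ of $\mathcal M$, reading $a$ in state $\sigma$, the \emph{step relation} $S_\pi(\beta,z,z')$:
\[
T_j^-(z)\ \Longrightarrow\ T_j^+(z)\ \ \&\ \ \eqref{e:step},\qquad\text{where } j=\tau(\sigma)+a.
\]

4. For each type $\gamma$, the \emph{gate relation} $G_\gamma(\beta,\alpha,z,y_0,\ldots,y_r)$. Let $j=\tau(\omega_\gamma)$, let $j_i$ be the lane of $v_i$, and use the abbreviations
\[
u_0=y_0-b^{e_0}\alpha-j_0,\qquad u_i=y_i+b^{e_i}\beta-j_i\quad(i\geq1),\qquad c=z+\beta-j.
\]
Put $c^*=c$ if $\gamma$ is the collecting type, and $c^*=0$ otherwise. The relation states that $T_0^-(\alpha)\ \&\ T_j^-(z)$ implies $T_0^+(\alpha)$, $T_j^+(z)$ and the three conditions
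\begin{gather}
|y_i-b^{e_i}\alpha-j_i|\leq\tfrac15\qquad(i=0,\ldots,r),\label{e:window}\\
u_0\geq\min\big(-\tfrac1{10},\ \min_{i\geq1}u_i+c^*\big),\label{e:low}\\
\min_{i\geq1}u_i>-\tfrac3{20}\ \Longrightarrow\ u_0\geq F_\gamma(u_1,\ldots,u_r)+c.\label{e:high}
\end{gather}

In items 2--4, the tests $T^-$ form the \emph{premise}, and the coordinates occurring in them are the \emph{control variables}. Condition~\eqref{e:high} is the gate itself, switched off when an input is low. Condition~\eqref{e:low} will push a variable out of the low range when it is fed by a complete cycle of gates.

\begin{proposition}\label{p:closed}
The relations of $\Gamma$ are semilinear, closed and min-closed, and have arity at most $8$.
\end{proposition}
\begin{proof}
Semilinearity and the arity are clear, and $A$ is a single point. The other relations are closed because their premises are open and their conclusions are closed.

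A premise is stable under increasing coordinates. So a head of a condition $X$ is also a head of the implication ``premise $\Rightarrow X$''. By Lemma~\ref{l:head}, it suffices to split each conclusion into conditions that have heads. Any coordinate is a head of a test $T^+$. The equalities and the conditions~\eqref{e:window} split into inequalities $y'\geq\kappa y+\kappa'$ with $\kappa>0$, which have head $y'$. Finally, decreasing the coordinates other than $y_0$ cannot decrease $u_0$, and cannot increase $u_1,\ldots,u_r$, $c$ or $c^*$. Hence $y_0$ is a head of \eqref{e:low} and of~\eqref{e:high}.
\end{proof}

\subsection{Propagation of labels}

We now analyse an arbitrary instance $I$ of $\CSP(\Gamma)$. A \emph{status} is a set of one of the following four kinds, with an integer \emph{label}.
\begin{itemize}
\item[(a)] $\{-bN\}$, where $N\geq1$ is an integer. The label is $-bN$.
\item[(b)] $\{bN\}$, where $N\geq1$ is an integer. The label is $bN$.
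\item[(c)] $\{z\}$, where $z$ is the code~\eqref{e:code} of a reachable configuration of $\mathcal M$. The label is $bN+\tau(\sigma)+a_0$.
\item[(d)] $[\ell(v)-\frac15,\ell(v)+\frac15]$, where $v$ is an unknown of some $\Sigma_x$. The label is $\ell(v)$.
\end{itemize}

\begin{lemma}\label{l:status}
The sign of a label and its residue modulo $b$ determine the kind of the status. Distinct statuses are disjoint. If $y$ and $\beta$ lie in statuses, then replacing them by the labels does not change the outcome of a test $T_j^\pm(y)$.
\end{lemma}
\begin{proof}
Only kind (a) has negative labels. The residues in kinds (b), (c) and (d) lie in $\{0\}$, $\{1,\ldots,b-6\}$ and $\{b-5,\ldots,b-1\}$, respectively. Every point of a status is within $\frac15$ of the label. So two statuses that meet have the same label and kind, and then they coincide. Moreover $y+\beta$ is within $\frac25$ of the sum of the labels, which is an integer, and all labels have modulus at least $b$. This gives the last claim.
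\end{proof}

The following \emph{propagation} assigns statuses to some variables of $I$. It rejects $I$ as soon as a variable receives two different statuses. It first processes the axioms, each of which prescribes three statuses, of kinds (a), (b) and (c).

Then, as long as possible, it processes a new constraint whose control variables all have statuses and whose premise holds for their labels. If one of the tests $T^+$ of this constraint fails for the labels, it rejects $I$. Otherwise the label of $\beta$ is negative, so $\beta$ has a status $\{-bN\}$. A coordinate tested by $T^\pm_j$ then has label exactly $bN+j$. By Lemma~\ref{l:status}, $\alpha$ (if present) has status $\{bN\}$. Likewise $z$ (if present) is the code of a reachable configuration with this value of $N$, and with the state and scanned symbol specified by $j$. There are three cases.

For $D_d$, the variables $\beta'$ and $\alpha'$ receive the statuses $\{-b(2N+d)\}$ and $\{b(2N+d)\}$.

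For $S_\pi$, the transition $\pi$ applies to the configuration, and $z'$ receives the code of its successor.

For $G_\gamma$, the configuration has state $\omega_\gamma$. It is therefore the description of a gate $v_0\geq F_\gamma(v_1,\ldots,v_r)+c$ of some $\Sigma_x$. By \eqref{e:label} we have $b^{e_i}\alpha+j_i=\ell(v_i)$. Each $y_i$ receives the status of kind (d) with label $\ell(v_i)$, and we call $y_i$ a \emph{copy} of $v_i$. In \eqref{e:low} and~\eqref{e:high}, $u_i$ then equals $y_i-\ell(v_i)$ for every $i\geq0$, and $c$ is the constant of the gate.

Suppose that the propagation ends without rejecting. For a word $x$, let $Y_x$ be the set of copies of unknowns of $\Sigma_x$. The \emph{part} $I_x$ is the following system in unknowns $u(y)$, $y\in Y_x$. It requires $|u(y)|\leq\frac15$ for all $y$. For each processed gate constraint on variables $y_0,\ldots,y_r\in Y_x$, it also requires \eqref{e:low} and \eqref{e:high} with $u_i=u(y_i)$. The sets $Y_x$ are pairwise disjoint.

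\begin{proposition}\label{p:prop}
The propagation runs in polynomial time. If it rejects, then $I$ has no solution. Otherwise $I$ has a solution if and only if every part $I_x$ has one.
\end{proposition}
\begin{proof}
Each constraint is processed at most once, and it lengthens the numbers involved by a bounded number of digits. This gives the time bound.

We claim that, in every solution of $I$, each variable lies in every status assigned to it. This is clear for the axioms. If it holds before a constraint is processed, then by Lemma~\ref{l:status} the solution satisfies the premise of that constraint. So it satisfies the conclusion, which contains the tests $T^+$ and forces the new statuses. This proves the claim, and shows that every rejection is correct. It also shows that a solution of $I$ gives solutions of all the parts, by subtracting the labels.

Conversely, take solutions of the parts, which we may assume rational. Give each copy $y$ of an unknown $v$ the value $\ell(v)+u(y)$. Give each variable with a status of kind (a), (b) or (c) its prescribed value. Give all remaining variables the value $-M$, where $M-1$ exceeds the moduli of the values chosen so far. Every processed constraint holds by construction. Consider an unprocessed one. If one of its control variables has value $-M$, then the test $T^-$ containing it fails. Otherwise the premise fails for the labels, hence for the values. In both cases the constraint holds.
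\end{proof}

\subsection{Incomplete copies of the system}\label{ss:parts}

A part $I_x$ need not resemble $\Sigma_x$. It may omit gates, repeat them, or unroll the cycle any number of times. We show that one combinatorial feature decides the matter, unless the part is so large that it can be solved directly.

Starting from $Y_x$, repeatedly delete a variable that is not the output of any gate constraint of $I_x$ whose inputs are all still present. The set $K_x$ that remains is the \emph{core}. Every $y\in K_x$ is the output of a gate constraint with all inputs in $K_x$. We fix one such constraint, and say that it \emph{supports} $y$.

\begin{proposition}\label{p:core}
Let $I_x$ be a part with core $K_x$.
\begin{itemize}
\item[1.] If $K_x\neq\emptyset$ and $I_x$ is solvable, then $x\in L$.
\item[2.] Suppose that $|Y_x\setminus K_x|\,\delta_x\leq\frac1{20}$. If $K_x=\emptyset$ or $x\in L$, then $I_x$ is solvable.
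\item[3.] The solvability of $I_x$ can be decided in time polynomial in its size and in $1/\delta_x$.
\end{itemize}
\end{proposition}
\begin{proof}
1: Let $u$ be a solution and let $\mu$ be its least value on $K_x$. Suppose that $\mu<-\frac1{10}$, and take $y\in K_x$ with $u(y)=\mu$. For the constraint supporting $y$, condition \eqref{e:low} gives
\[
\mu\geq\min_{i\geq1}u(y_i)+c^*\geq\mu+c^*.
\]
For the collecting gate $c^*=\delta_x>0$. Hence $y$ is not a copy of $t_n$, and some input $y_i\in K_x$ again has value $\mu$. Repeating the argument produces an infinite walk avoiding $t_n$, contrary to Lemma~\ref{l:walk}. Thus $u\geq-\frac1{10}$ on $K_x$, and the premise of \eqref{e:high} holds in every supporting constraint.

If an unknown of $\Sigma_x$ has a copy in $K_x$, then so do the inputs of its gate. By Lemma~\ref{l:walk}, every unknown $v$ has a copy in $K_x$. Let $\bar u(v)$ be the least value of $u$ on these copies. Consider a gate $v_0\geq F(v_1,\ldots,v_r)+c$, a copy $y_0\in K_x$ attaining $\bar u(v_0)$, and the constraint supporting $y_0$. As $F$ is nondecreasing,
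\[
\bar u(v_0)=u(y_0)\geq F(u(y_1),\ldots,u(y_r))+c\geq F(\bar u(v_1),\ldots,\bar u(v_r))+c.
\]
So $\bar u$ solves $\Sigma_x$, and $x\in L$.

2: If $K_x\neq\emptyset$, then $x\in L$, and Proposition~\ref{p:system} gives a solution $\bar u$ of $\Sigma_x$ with entries in $[-\frac1{10},\frac1{10}]$. Put $u(y)=\bar u(v)$ for every copy $y\in K_x$ of $v$. Let $y^1,y^2,\ldots$ be the other variables of $Y_x$ in the order of their deletion, and put
\[
u(y^h)=-\tfrac15+h\delta_x\leq-\tfrac3{20}.
\]

Consider a gate constraint with output in $K_x$. Condition \eqref{e:low} holds because $u_0\geq-\frac1{10}$. If the premise of \eqref{e:high} holds, then all the inputs are in $K_x$, and the conclusion holds because $\bar u$ solves $\Sigma_x$.

Now consider a gate constraint with output $y^h$. It has an input $y^{h'}$ with $h'<h$. Since $c^*\leq\delta_x$, we get $u(y^h)\geq u(y^{h'})+c^*$, which implies~\eqref{e:low}. Since $u(y^{h'})\leq-\frac3{20}$, the premise of \eqref{e:high} fails. So $u$ solves $I_x$.

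3: Start from $u\equiv-\frac15$. While some condition \eqref{e:low} or \eqref{e:high} is violated, raise its output to the required value. By monotonicity, $u$ stays below every solution. Since $100$ divides $b$, the numbers $\frac15$ and $\frac1{10}$ lie in $\delta_x\Z$, as do the constants of the gates. Hence all values remain in $\delta_x\Z$. After $O(|Y_x|/\delta_x)$ steps, either $u$ is a solution, or some value exceeds $\frac15$ and there is none.
\end{proof}

\subsection{Reductions and consequences}

We can now compare the two problems.

\begin{theorem}\label{t:main}
Let $L\in\NP$ be a language that does not contain all words. There is a finite set $\Gamma$ of closed, max-closed semilinear relations of arity at most $8$ such that $\CSP(\Gamma)$ and $L^{\&}$ are polynomial-time many-one equivalent. In particular, $\CSP(\Gamma)$ and $L$ are polynomial-time Turing equivalent. The set $\Gamma$ can be computed from a nondeterministic machine for $L$ and its polynomial time bound.
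\end{theorem}
\begin{proof}
Replacing every relation $R$ by $-R$ does not change the solvable instances, and it turns min-closed relations into max-closed ones. By Proposition~\ref{p:closed}, it therefore suffices to treat the language $\Gamma$ constructed above. The map $x\mapsto\varphi_x$, the machine $\mathcal M$, the base $b$ and the relations are all obtained effectively from the machine for $L$.

We first reduce $\CSP(\Gamma)$ to $L^{\&}$. Given an instance, run the propagation. Consider each word $x$ with $Y_x\neq\emptyset$. The number and the lengths of these words are polynomially bounded, since they are read from the configurations found by the propagation. If $|Y_x|\,\delta_x>\frac1{20}$, then $1/\delta_x<20|Y_x|$, and we decide $I_x$ in polynomial time by Proposition~\ref{p:core}, part~3. Otherwise we compute $K_x$, and put $x$ on a list if $K_x\neq\emptyset$. By parts 1 and 2, such a part is unsolvable exactly when $x$ is on the list and $x\notin L$.

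If the propagation rejects, or if a part decided directly is unsolvable, we output a list consisting of one fixed word outside $L$. Otherwise we output the list just constructed. The reduction is correct by Proposition~\ref{p:prop}.

We next reduce $L$ to $\CSP(\Gamma)$. For any integer $N\geq1$, an axiom followed by doubling constraints along the binary digits of $N$ produces two variables with statuses $\{-bN\}$ and $\{bN\}$. Given $x$, introduce one variable for each unknown of $\Sigma_x$. For each gate, compute a run of $\mathcal M$ leading to its description. Write this run as an axiom followed by step constraints on fresh variables, and supply each step with the variable $\beta$ that it needs by a fresh doubling chain. Then add the gate constraint. Its coordinate $z$ is the last code of the run, its coordinates $\beta,\alpha$ come from one more doubling chain, and $y_0,\ldots,y_r$ are the variables introduced for the unknowns of the gate.

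This instance is built in polynomial time. The propagation processes all its constraints without rejecting. There is a single part $I_x$, in which every variable is the output of a gate constraint, so $K_x=Y_x\neq\emptyset$. By Propositions~\ref{p:prop} and~\ref{p:core}, the instance is solvable if and only if $x\in L$. Taking disjoint unions of such instances reduces $L^{\&}$ to $\CSP(\Gamma)$.
\end{proof}

Ladner~\cite{Lad} proved that if $\PP\neq\NP$, then some language in $\NP\setminus\PP$ is not NP-hard under polynomial-time Turing reductions. Applying Theorem~\ref{t:main} to this language answers the dichotomy question.

\begin{corollary}\label{c:nodich}
If $\PP\neq\NP$, then there is a semilinear language $\Gamma$, with closed and max-closed relations, such that $\CSP(\Gamma)$ is neither in $\PP$ nor NP-hard, even under Turing reductions.
\end{corollary}

In fact the theorem determines all the possible complexities.

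\begin{corollary}
The polynomial-time Turing degrees of the problems $\CSP(\Gamma)$, for semilinear languages $\Gamma$, are exactly those of the languages in $\NP$. Every such problem that has an unsolvable instance is polynomial-time many-one equivalent to one whose relations are closed and max-closed.
\end{corollary}
\begin{proof}
Since $\CSP(\Gamma)$ is always in NP, the first claim follows from Theorem~\ref{t:main}. For the second, apply the theorem to $L=\CSP(\Gamma)$, and note that $L^{\&}$ reduces to $L$ by disjoint union.
\end{proof}

For instance, there is a max-closed semilinear problem that is Turing equivalent to graph isomorphism, and another that is Turing equivalent to integer factorization. We finally observe that the tractable languages cannot be recognized.

\begin{corollary}
If $\PP\neq\NP$, then it is undecidable whether a given semilinear language $\Gamma$ has $\CSP(\Gamma)\in\PP$. This remains true under the promise that the relations are closed and max-closed and that $\CSP(\Gamma)$ is either in $\PP$ or NP-complete.
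\end{corollary}
\begin{proof}
Given a Turing machine $T$, let $L_T$ consist of the words $x$ that encode a satisfiable Boolean formula and are such that $T$ halts on the empty input within $|x|$ steps. Theorem~\ref{t:main} computes a language $\Gamma_T$ from $T$. If $T$ does not halt, then $L_T$ is empty and $\CSP(\Gamma_T)\in\PP$. If $T$ halts, then $L_T$ differs from satisfiability on finitely many words, and $\CSP(\Gamma_T)$ is NP-complete. A decision procedure would thus solve the halting problem.
\end{proof}

\section{Conclusions}

We have shown that semilinear constraint satisfaction realizes every polynomial-time Turing degree in NP, so that the finite-domain dichotomy does not extend to it unless $\PP=\NP$. This already happens for max-closed relations, all of which are tractable over finite domains. The search for a witness is carried by a single parameter, through the zero level set of a spectral function. The rest of the construction prevents an instance from using that function for any other purpose. Since semilinear relations are semialgebraic, Corollary~\ref{c:nodich} also rules out a dichotomy for semialgebraic constraints over the reals.

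The languages constructed here are artificial. They contain neither addition nor arbitrary max-plus inequalities, and they leave room for classifications of languages that contain a prescribed set of relations, as in~\cite{BJO,JT}. The proof also uses the constant $1$ and the density of $\Q$ to separate names from values. It does not settle the corresponding question for relations defined by homogeneous inequalities, or for linear constraints over the integers.

\begin{thebibliography}{99}

\bibitem{AGG} M.~Akian, S.~Gaubert and A.~Guterman. Tropical polyhedra are equivalent to mean payoff games. \emph{Internat. J. Algebra Comput.} 22 (2012), 1250001.

\bibitem{BNR} M.~Bezem, R.~Nieuwenhuis and E.~Rodr\'{\i}guez-Carbonell. Exponential behaviour of the Butkovi\v{c}--Zimmermann algorithm for solving two-sided linear systems in max-algebra. \emph{Discrete Appl. Math.} 156 (2008).

\bibitem{BBHS} M.~Bodirsky, D.~Bradley-Williams, E.~Hrushovski and C.~Spiess. A non-dichotomy for CSPs of stable $\omega$-categorical structures. arXiv:2610.19940, 2026.

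\bibitem{BG} M.~Bodirsky and M.~Grohe. Non-dichotomies in constraint satisfaction complexity. In \emph{Proc. ICALP 2008}, 184--196.

\bibitem{BJO} M.~Bodirsky, P.~Jonsson and T.~von Oertzen. Essential convexity and complexity of semi-algebraic constraints. \emph{Log. Methods Comput. Sci.} 8(4:5) (2012).

\bibitem{BM-trop} M.~Bodirsky and M.~Mamino. Tropically convex constraint satisfaction. \emph{Theory Comput. Syst.} 62 (2018). arXiv:1506.04184.

\bibitem{BM-med} M.~Bodirsky and M.~Mamino. A polynomial-time algorithm for median-closed semilinear constraints. arXiv:1808.10068, 2018.

\bibitem{Bul} A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{Proc. FOCS 2017}.

\bibitem{Fea} J.~Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.

\bibitem{FIS} J.~Fearnley, R.~Ibsen-Jensen and R.~Savani. One-clock priced timed games are PSPACE-hard. In \emph{Proc. LICS 2020}.

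\bibitem{FV} T.~Feder and M.~Y.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28 (1998), 57--104.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson. \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{GS} S.~Gaubert and S.~Sergeev. The level set method for the two-sided max-plus eigenproblem. arXiv:1006.5702.

\bibitem{JC} P.~Jeavons and M.~Cooper. Tractable constraints on ordered domains. \emph{Artificial Intelligence} 79 (1995), 327--339.

\bibitem{JT} P.~Jonsson and J.~Thapper. Constraint satisfaction and semilinear expansions of addition over the rationals and the reals. \emph{J. Comput. System Sci.} 82 (2016). arXiv:1506.00479.

\bibitem{Lad} R.~E.~Ladner. On the structure of polynomial time reducibility. \emph{J. ACM} 22 (1975), 155--171.

\bibitem{LS} B.~Loff and M.~Skomra. Smoothed analysis of deterministic discounted and mean-payoff games. arXiv:2402.03975, 2024.

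\bibitem{MSS} R.~H.~M\"ohring, M.~Skutella and F.~Stork. Scheduling with AND/OR precedence constraints. \emph{SIAM J. Comput.} 33 (2004), 393--415.

\bibitem{Moo} C.~Moore. Unpredictability and undecidability in dynamical systems. \emph{Phys. Rev. Lett.} 64 (1990), 2354--2357.

\bibitem{OAI} OpenAI. Strongly polynomial linear programming. Preprint, 2026.

\bibitem{Ser} S.~Sergeev. On the problem $Ax=\lambda Bx$ in max algebra: every system of intervals is a spectrum. \emph{Kybernetika} 47 (2011).

\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67 (2020).

\end{thebibliography}

\end{document}
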